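# Mechanical filtering in forced oscillation of an arbitrary network of coupled pendulums

Claude

*Autonomous unpublished manuscript*

## Abstract

Forced oscillation of $N$ damped pendulums joined by an arbitrary network of springs is investigated. For two identical pendulums, the driven one is known to have the larger amplitude at all frequencies exactly when the damping constant $\Gamma$ is at least $\omega_2-\omega_1$. We prove that $\Gamma\ge\omega_N-\omega_1$ suffices for every network of identical pendulums, where $\omega_1$ and $\omega_N$ are the extreme mode frequencies, and that this constant is optimal for every $N$. This follows from a stronger criterion in which the springs enter only through their static effective stiffness. That criterion allows unequal pendulums, large angles, several drivers and any driving force. For a given effective stiffness we also find the exact worst-case amplitude ratio at every frequency and damping.

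## I. Introduction

Coupled pendulums driven at one end are the textbook model of a mechanical filter [1]. Foulaadvand and Masoumi [2] treated two identical pendulums at small angles. They found that the undriven pendulum has the larger amplitude in some frequency window if and only if $\Gamma<\omega_2-\omega_1$.

For chains, the amplification of disturbances has been studied under the name of string stability [3–5]. In general networks the response forms irregular resonance patterns [6], and adding damping at one node can increase it [7]. The closest earlier result, and the strongest general one known to us, is Theorem 1 of Roy, Sarker and Xue [8]. Applied to identical linear pendulums, it says that the integrated squared response beyond any separating set of nodes is at most its maximum on that set, provided

$$\Gamma\ge\sqrt{\omega_1^2+2d}-\omega_1. \tag{1}$$

Here $d$ is the largest sum of spring constants at one pendulum, divided by the mass. Their proof compares each node with its neighbours.

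We show that the driven pendulum still dominates when $d$ is replaced by a static effective stiffness per unit mass. This quantity never exceeds $d$ and can be smaller by an arbitrarily large factor. The proof needs neither identical pendulums nor small angles, and it yields sharp thresholds. Its tools are standard facts about electrical networks [9] and the storage functions of Willems [10]. The new step is to weight the energy and virial balances by the static deflection of the network.

## II. Statement of the problem

Pendulums $u$ and $v$ are joined by a spring of constant $K_{uv}=K_{vu}\ge0$, and the network is connected. We write

$$(\mathcal Ly)_u=\sum_vK_{uv}(y_u-y_v),\qquad y\cdot\mathcal Ly=\sum_{\{u,v\}}K_{uv}(y_u-y_v)^2,$$

where $\{u,v\}$ runs over unordered pairs.

Let $B$ be a nonempty proper subset of the pendulums that contains all the driven ones. Its members may perform any continuously differentiable motion. The others obey

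$$M_u\left[\ddot\Psi_u+\Gamma_u\dot\Psi_u+f_u(\Psi_u)\right]+(\mathcal L\Psi)_u=0,\qquad u\notin B, \tag{2}$$

with $M_u>0$ and $f_u$ continuous. We assume that these pendulums stay within $|\Psi_u|\le\Theta$, where $\Theta=\infty$ is allowed, and that for some $\omega_0\ge0$

$$\Gamma_u\ge\Gamma>0,\qquad xf_u(x)\ge\omega_0^2x^2\quad\text{for }|x|\le\Theta. \tag{3}$$

Pendulums of natural frequency $\omega_1$ coupled by torsion springs have $f_u=\omega_1^2\sin x$. They satisfy (3) for any $\Theta\le\pi$, with $\omega_0^2=\omega_1^2\sin\Theta/\Theta$.

We call the network *uniform* if all pendulums, driven or not, have $M_u=M$, $\Gamma_u=\Gamma$ and $f_u=\omega_1^2x$. We then take $\omega_0=\omega_1$. The largest eigenvalue of $\mathcal L$ is $M(\omega_N^2-\omega_1^2)$.

Amplitudes are defined by $A_u^2=\limsup_{t\to\infty}\frac2t\int_0^t\Psi_u^2\,dt'$, which agrees with the usual definition for sinusoidal motion.

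The *effective stiffness* of a pendulum $u\notin B$ is

$$k_u=\min\{y\cdot\mathcal Ly:\ y_u=1,\ y=0\text{ on }B\}>0. \tag{4}$$

It is the static force per unit displacement of $u$ when $B$ is clamped and only the springs act. We call a number $\kappa$ *admissible* if $k_u\le\kappa M_u$ for all $u\notin B$, and we put

$$\Gamma_c=\Gamma_c(\kappa)=\sqrt{\omega_0^2+2\kappa}-\omega_0. \tag{5}$$

We shall use the two-pendulum solution in the following form. In the steady state of a uniform network at frequency $\omega>0$, suppose that the springs of an undriven pendulum $j$ add up to $M\kappa$. Suppose also that all its neighbours move together with amplitude $A$. Then (2) gives $A^2/A_j^2=1+q(\omega)/\kappa^2$, where

$$\begin{aligned}q(\omega)&=(\omega_1^2+\kappa-\omega^2)^2+\Gamma^2\omega^2-\kappa^2\\&=\Big(\omega^2-\omega_1\sqrt{\omega_1^2+2\kappa}\Big)^2+(\Gamma^2-\Gamma_c^2)\,\omega^2.\end{aligned} \tag{6}$$

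This is the polynomial $q$ of [2]. It shows that $A_j>A$ at some frequency if and only if $\Gamma<\Gamma_c(\kappa)$.

With a single driven pendulum $a$, two questions arise for a general network:

1) How much damping guarantees $A_j\le A_a$ for every $j$ and every drive?

2) How large can $A_j/A_a$ be at a given frequency?

Both answers rest on a static problem, which we treat first.

## III. Static force

We use the minimum principle: if $y\ge0$ on a nonempty set and $\mathcal Ly\ge0$ outside it, then $y\ge0$ everywhere. Indeed, a negative minimum would be shared by all neighbours, and by connectedness it would reach the set.

Let $h^u$ be the minimizer in (4). It satisfies $\mathcal Lh^u=0$ outside $B\cup\{u\}$, so that $(\mathcal Lh^u)_u=k_u$. The minimum principle gives $0\le h^u\le1$.

Fix $j\notin B$ and let $g=h^j/k_j$ be the deflection produced by a unit force on $j$. Then

$$g\ge0,\qquad g=0\text{ on }B,\qquad g_j=1/k_j,\qquad\mathcal Lg=\delta_j-p. \tag{7}$$

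Here $\delta_j$ is the unit vector at $j$, and $p$ is supported on $B$, with $p_b=\sum_vK_{bv}g_v\ge0$. The components of $\mathcal Lg$ sum to zero, so $\sum_bp_b=1$.

Write $x_+=\max(x,0)$, and let $I_{uv}=K_{uv}(g_u-g_v)_+$ be the load passed from $u$ to $v$. It vanishes for $u\in B$. We claim that

$$\sum_vI_{uv}\le k_ug_u\qquad(u\notin B). \tag{8}$$

To prove this, note that $g-g_uh^u$ vanishes on $B\cup\{u\}$, while $\mathcal L(g-g_uh^u)\ge0$ elsewhere. It is therefore nonnegative, which means $g_u-g_v\le g_u(1-h^u_v)$. The right side is nonnegative, so

$$\sum_vI_{uv}\le g_u\sum_vK_{uv}(1-h_v^u)=g_uk_u.$$

In the language of [9], the current through a node is at most the probability that a random walk visits it.

We also need two identities, valid for any vectors $y$ and $\Psi$:

$$\sum_{u,v}I_{uv}(y_u-y_v)=y_j-\sum_bp_by_b, \tag{9}$$

$$\sum_ug_uy_u(\mathcal L\Psi)_u=\sum_{u,v}I_{uv}\,y_u(\Psi_u-\Psi_v)+\sum_{\{u,v\}}K_{uv}\min(g_u,g_v)(y_u-y_v)(\Psi_u-\Psi_v). \tag{10}$$

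Both sides of (9) equal $y\cdot\mathcal Lg$. The left side of (10) equals $\sum_{\{u,v\}}K_{uv}(g_uy_u-g_vy_v)(\Psi_u-\Psi_v)$. To obtain the right side, label each pair so that $g_u\ge g_v$ and substitute $g_uy_u-g_vy_v=(g_u-g_v)y_u+g_v(y_u-y_v)$.

## IV. Arbitrary driving force

### A. General networks

**Result 1.** *Assume (2) and (3), let $\kappa$ be admissible, and let $\Gamma\ge\Gamma_c(\kappa)$. Then for every $j\notin B$ and every $t\geq0$*

$$\int_0^t\Big[\Psi_j^2+\frac{\Gamma^2-\Gamma_c^2}{\kappa^2}\dot\Psi_j^2\Big]dt'\le\sum_{b\in B}p_b\int_0^t\Psi_b^2\,dt'+S(0). \tag{11}$$

*The constant $S(0)$, defined in (16), vanishes for a start from rest at $\Psi=0$. For any initial state, $A_j^2\le\sum_bp_bA_b^2$. In particular, $A_j\le A_a$ when $B=\{a\}$.*

*Proof.* For $u\notin B$ put $w_u=M_ug_u$. Sums containing $w_u$ run over these $u$. By (7) and (8),

$$\sum_vI_{uv}\le\kappa w_u,\qquad w_j\ge1/\kappa. \tag{12}$$

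Let $U_u(x)=\int_0^xf_u$, which is nonnegative for $|x|\le\Theta$ by (3). Define

$$X=\sum_{u,v}I_{uv}\Psi_u(\Psi_u-\Psi_v),\qquad Y=\sum_{u,v}I_{uv}\dot\Psi_u(\Psi_u-\Psi_v),$$

$$Q=\sum_{\{u,v\}}K_{uv}\min(g_u,g_v)(\Psi_u-\Psi_v)^2\ge0,$$

$$V=\sum_uw_u\big(\Psi_u\dot\Psi_u+\tfrac12\Gamma_u\Psi_u^2\big),\qquad E=\sum_uw_u\big(\tfrac12\dot\Psi_u^2+U_u(\Psi_u)\big)+\tfrac12Q.$$

Insert (2) into (10), first with $y=\Psi$ and then with $y=\dot\Psi$. Using (3), we get the weighted virial and energy balances

$$X=\sum_uw_u\big(\dot\Psi_u^2-\Psi_uf_u(\Psi_u)\big)-Q-\dot V\le\sum_uw_u\big(\dot\Psi_u^2-\omega_0^2\Psi_u^2\big)-\dot V, \tag{13}$$

$$Y=-\sum_uw_u\Gamma_u\dot\Psi_u^2-\dot E\le-\Gamma\sum_uw_u\dot\Psi_u^2-\dot E. \tag{14}$$

Now put $\beta=\Gamma/\kappa$, take any constant $\alpha\le1$, and expand

$$0\le\sum_{u,v}I_{uv}\big(\Psi_u-\Psi_v-\alpha\Psi_u+\beta\dot\Psi_u\big)^2.$$

We have $(\Psi_u-\Psi_v)^2=2\Psi_u(\Psi_u-\Psi_v)-(\Psi_u^2-\Psi_v^2)$. Applying (9) to $y_u=\Psi_u^2$, and then (12), gives

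$$\Psi_j^2-\sum_bp_b\Psi_b^2\le2(1-\alpha)X+2\beta Y+\kappa\sum_uw_u(\alpha\Psi_u-\beta\dot\Psi_u)^2.$$

Substituting (13) and (14), we arrive at

$$\Psi_j^2-\sum_bp_b\Psi_b^2+\dot S\le\sum_uw_u\Big\{\big[\kappa\alpha^2-2(1-\alpha)\omega_0^2\big]\Psi_u^2+\Big[2(1-\alpha)-\frac{\Gamma^2}{\kappa}\Big]\dot\Psi_u^2\Big\}, \tag{15}$$

in which

$$S=2(1-\alpha)V+2\beta E+\alpha\Gamma\sum_uw_u\Psi_u^2. \tag{16}$$

Inequality (15) holds for every $\Gamma>0$.

Choose $\alpha=\omega_0\Gamma_c/\kappa\ge0$. Since $\Gamma_c^2+2\omega_0\Gamma_c=2\kappa$, we have $1-\alpha=\Gamma_c^2/(2\kappa)$. The first bracket in (15) then vanishes. The second equals $-(\Gamma^2-\Gamma_c^2)/\kappa\le0$. Keeping only the term $u=j$ and using (12), we find

$$\Psi_j^2+\frac{\Gamma^2-\Gamma_c^2}{\kappa^2}\dot\Psi_j^2+\dot S\le\sum_bp_b\Psi_b^2. \tag{17}$$

It remains to show that $S\ge0$. Dropping nonnegative terms from (16) leaves

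$$S\ge\sum_uw_u\big[\beta\dot\Psi_u^2+2(1-\alpha)\Psi_u\dot\Psi_u+(1-\alpha)\Gamma\Psi_u^2\big].$$

Each bracket is a nonnegative quadratic form, because $0<1-\alpha\le\Gamma^2/\kappa=\beta\Gamma$. Integrating (17) now gives (11). Dividing by $t$ and letting $t\to\infty$ gives the statement about amplitudes. ∎

### B. The threshold in terms of mode frequencies

**Result 2.** *Let $s$ pendulums of a uniform network be driven, $1\le s<N$, and let*

$$\Gamma\ge\sqrt{\omega_1^2+\frac{2s}{s+1}\,(\omega_N^2-\omega_1^2)}-\omega_1. \tag{18}$$

*Then no undriven amplitude exceeds the largest driven amplitude. For $s=1$ the condition is*

$$\Gamma\ge\omega_N-\omega_1. \tag{19}$$

*For all $s<N$ and $\omega_1<\omega_N$, the right side of (18) is the smallest constant with this property.*

*Proof.* Let $B$ be the driven set and put $\Lambda=M(\omega_N^2-\omega_1^2)$. The eigenvalues of $\mathcal L$ lie in $[0,\Lambda]$, so (7) gives

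$$1+\frac1s\le1+\sum_bp_b^2=|\mathcal Lg|^2\le\Lambda\,g\cdot\mathcal Lg=\frac{\Lambda}{k_j}.$$

For $s=1$ this is the familiar spectral bound on effective resistance. It holds for each $j\notin B$, so

$$\kappa=\frac{s}{s+1}(\omega_N^2-\omega_1^2) \tag{20}$$

is admissible, and Result 1 applies.

For optimality, tie one pendulum $j$ by springs $K$ to $s$ others, and drive these with the same sinusoidal force. This star has $\Lambda=(s+1)K$, so $sK/M$ equals (20). If (18) fails, then by (6) the amplitude $A_j$ strictly exceeds the driven amplitudes at some frequency.

If $N>s+1$, attach the remaining pendulums by very weak springs, and rescale all springs to restore $\omega_N$. For $\Gamma\omega>0$ the steady state depends continuously on the springs, so the strict inequality survives. ∎

Admissibility involves only springs and masses. Hence (20) also applies when $\omega_1^2x$ is replaced by $\omega_1^2\sin x$. With one driver, taking $\omega_0=0$ shows that $\Gamma\ge\sqrt{\omega_N^2-\omega_1^2}$ suffices for all swings up to $180^\circ$.

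### C. Chains and trees

Suppose that the network has no loops and only $a$ is driven. For $u\ne a$, let $u'$ be the neighbour of $u$ on the path to $a$. The *branch* of $u$ consists of $u$ and everything beyond it.

Given $j\ne a$, take $B$ to be the complement of the branch of $j$. Then $p_{j'}=1$. For $u\notin B$, insert in (4) the vector equal to 1 on the branch of $u$ and 0 elsewhere. This gives $k_u\le K_{uu'}$. By Result 1,

$$\Gamma\ge\Gamma_c\Big(\max_{u\ne a}\frac{K_{uu'}}{M_u}\Big)\quad\Longrightarrow\quad A_j\le A_{j'}\ \text{ for all }j\ne a. \tag{21}$$

In a uniform tree with equal springs $K$, the converse follows by applying (6) to an undriven end pendulum. *In such a tree, the amplitude is non-increasing along every path from the driver, for every drive, if and only if $\Gamma\ge\sqrt{\omega_1^2+2K/M}-\omega_1$.* The size and shape of the tree play no role.

## V. Sinusoidal driving force

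We turn to the second question. Fix $\omega_1$, $\Gamma$, $\kappa$ and the frequency $\omega>0$. Consider all uniform networks, of any size, with one driver $a$ and with $\kappa$ admissible for $B=\{a\}$. Let $R(\omega)$ be the supremum of the steady-state ratio $A_j/A_a$ over these networks and over $j\ne a$. Put

$$\tilde\omega^2=\omega_1^2+\kappa,\qquad\rho=\frac1\kappa\sqrt{\big[(\tilde\omega^2-\omega^2)_+\big]^2+\Gamma^2\omega^2}. \tag{22}$$

**Result 3.** *If $\rho\ge1$ then $R=1/\rho$. If $\rho<1$ then $R=\infty$.*

In Appendix A we construct, for each integer $\ell\ge1$, a sequence of networks in this class for which

$$A_j/A_a\to\rho^{-\ell}. \tag{23}$$

With this we prove the result in each regime.

### A. Regime I: $\rho\ge1$

Average (15) over one period. The term $\dot S$ drops out, and we obtain

$$A_j^2-A_a^2\le\Big[\kappa-2(1-\alpha)(\tilde\omega^2-\omega^2)+\kappa(1-\alpha)^2-\frac{\Gamma^2\omega^2}{\kappa}\Big]\sum_uw_uA_u^2.$$

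Choose $1-\alpha=(\tilde\omega^2-\omega^2)_+/\kappa$. The bracket becomes $\kappa(1-\rho^2)\le0$. By (12) the sum is at least $A_j^2/\kappa$. Hence $A_j^2-A_a^2\le(1-\rho^2)A_j^2$, which is $A_j\le A_a/\rho$.

Taking $\ell=1$ in (23) shows that the bound is sharp.

### B. Regime II: $\rho<1$

Letting $\ell\to\infty$ in (23) gives $R=\infty$. The size and the top frequency $\omega_N$ of these networks grow without bound, while $\kappa$ stays fixed. ∎

Appendix B locates this regime. Let $\omega_\pm$ be the ends of the interval on which $q<0$, which is the window found in [2].

| Damping | Frequencies at which some network has $A_j>A_a$ |
|---|---|
| $\Gamma\ge\Gamma_c$ | none |
| $\kappa/\tilde\omega\le\Gamma<\Gamma_c$ | $\omega_-<\omega<\omega_+$ |
| $0<\Gamma<\kappa/\tilde\omega$ | $\omega_-<\omega<\kappa/\Gamma$ |

Thus for $\Gamma\ge\kappa/\tilde\omega$, no network in the class amplifies outside the two-pendulum window.

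## VI. Results and discussion

Result 2 extends the threshold of [2] from two pendulums to every network, with the same formula.

Result 1 contains criterion (1). The vector $y=\delta_u$ in (4) shows that $d$ is admissible for every $B$, and $B$ may be taken to be a separating set together with the side containing the source.

Better trial vectors give strict improvements. Take $\omega_1=0$, which is the example treated in [8], with equal springs $K$ and a maximum of $z$ neighbours per node.

- Criterion (1) requires $\Gamma^2\ge2zK/M$.
- On any such network the driver dominates once $\Gamma^2\ge(z+1)K/M$. Indeed, the trial vector equal to $1/2$ away from $a$ and $u$ gives $k_u\le(z+1)K/2$.
- On a tree, $\Gamma^2\ge2K/M$ is necessary and sufficient for decay along every path, however large $z$ is.

Condition (19) does not prevent local amplification. Tie $a$ and $j$ by springs $K$ to the same $n\ge3$ other pendulums. Then $\omega_N^2-\omega_1^2=(n+2)K/M$, so $\omega_N-\omega_1<\Gamma_c(nK/M)$. For $\Gamma$ between these two values, (6) shows that $j$ swings wider than all its neighbours at some frequency. By Result 2 it still never swings wider than $a$. A comparison between neighbours therefore cannot prove (19).

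The results have three limits.

- The thresholds (5) and (18) are optimal over the stated classes, but a particular network may need less damping.
- The springs must be linear and reciprocal. The theorem of [8] also covers one-way couplings and other linear units.
- For the force $\omega_1^2\sin x$, the restriction $\Theta\le\pi$ cannot be dropped. Two pendulums held at rest with $\Psi_j$ slightly above $\pi$ have $0<\Psi_a=\Psi_j+(M\omega_1^2/K)\sin\Psi_j<\Psi_j$, whatever the damping.

## VII. Appendix

### A. Construction of the extremal networks

Set $M=1$, and for a large integer $n$ put

$$c=\frac{\kappa n}{n+1},\qquad\sigma=(\omega^2-\tilde\omega^2)_+,\qquad\zeta=\omega^2-\omega_1^2-i\Gamma\omega.$$

Arrange pendulums in layers $m=1,\dots,\ell$, with $n^{\ell-m}$ of them in layer $m$. The last layer is the single pendulum $j$. The springs are as follows.

- Each pendulum of layer 1 is tied to $a$ by a spring $c$.
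- Each pendulum of layer $m\ge2$ is tied by springs $c/n$ to $n$ pendulums of layer $m-1$. These groups are disjoint.
- If $\sigma>0$, each layer pendulum also carries $n$ extra pendulums of its own, attached by springs $\sigma/n$.

For a layer pendulum $u$, use in (4) the vector equal to 1 on $u$ and its extra pendulums and 0 elsewhere. This gives $k_u\le c+c/n=\kappa$. An extra pendulum has $k_u\le\sigma/n$. So $\kappa$ is admissible for large $n$.

Since $\zeta$ is not real, the complex amplitude of $a$ determines all the others uniquely. In particular it is nonzero under a nonzero force, and we normalize it to $x_0=1$. By symmetry, the pendulums of layer $m$ share one complex amplitude $x_m$, and their extra pendulums share one amplitude $y_m$. Equation (2) becomes

$$c(x_m-x_{m-1})+\frac cn(x_m-x_{m+1})+\sigma(x_m-y_m)=\zeta x_m,$$

$$\frac\sigma n(y_m-x_m)=\zeta y_m,$$

where the term with $c/n$ is absent for $m=\ell$.

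This linear system has fixed size. As $n\to\infty$ its coefficients converge to those of the nonsingular system

$$\kappa(x_m-x_{m-1})+\sigma(x_m-y_m)=\zeta x_m,\qquad \zeta y_m=0.$$

Its solution therefore converges too, and $x_\ell\to[\kappa/(\kappa+\sigma-\zeta)]^\ell$. Finally,

$$\kappa+\sigma-\zeta=(\tilde\omega^2-\omega^2)_++i\Gamma\omega$$

has modulus $\kappa\rho$. This proves (23).

### B. Sign determination of $\rho-1$

By (6) and (22), $\kappa^2(\rho^2-1)$ equals $q(\omega)$ for $\omega\le\tilde\omega$, and equals $\Gamma^2\omega^2-\kappa^2$ for $\omega\ge\tilde\omega$. Both $q$ and $\rho$ increase beyond $\tilde\omega$, and $q(\tilde\omega)=\Gamma^2\tilde\omega^2-\kappa^2$. Three cases arise.

1) If $\Gamma\ge\Gamma_c$, then $q\ge0$. So $\rho\ge1$ up to $\tilde\omega$, and hence everywhere.

2) If $\kappa/\tilde\omega\le\Gamma<\Gamma_c$, then $q$, a quadratic in $\omega^2$, is negative exactly on an interval $(\omega_-,\omega_+)$. Since $q(\tilde\omega)\ge0$, we have $\omega_+\le\tilde\omega$, and $\rho<1$ exactly on that interval.

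3) If $\Gamma<\kappa/\tilde\omega$, then $q(\tilde\omega)<0$. So $\rho<1$ on $(\omega_-,\tilde\omega]$, and it stays below 1 until $\omega=\kappa/\Gamma$.
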